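\documentclass[10pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\m}[1]{\underline{#1}}
\newcommand{\wt}{\widetilde}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{odd}}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\SH}{SH}

\title[Twisted THH for all cyclic groups]{Twisted topological Hochschild homology for all cyclic groups: the B\"okstedt spectral sequence and constant Green functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

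\begin{abstract}
Adamyk, Gerhardt, Hess, Klang, and Kong constructed a B\"okstedt spectral sequence for twisted topological Hochschild homology, and computed the $C_2$-twisted THH of $H\m{\F}_2$ and $H\m{\Z}_{(2)}$. We remove both hypotheses from their spectral sequence, and we extend the computations to every finite cyclic group and every prime. Specifically, we determine the homotopy Mackey functors of $\THH_{C_n}(H\m{R})$ when $R$ is $\Z$ or any $\F_p$-algebra. For $\Z$ the answer is expressed through big Witt vectors. We also determine the $C_p$-homotopy type of $\THH_{C_p}(H\m{\F}_p)$.
\end{abstract}

\maketitle

\section{Introduction}

Most calculations of algebraic $K$-theory by trace methods go back to B\"okstedt's determination of $\THH(\F_p)$ and $\THH(\Z)$ \cite{Bo}. For a ring spectrum $R$ with a genuine action of a finite cyclic group $G$, Angeltveit, Blumberg, Gerhardt, Hill, Lawson, and Mandell defined a twisted theory $\THH_G(R)$ \cite{ABGHLM}. The main purpose of this paper is to carry out the analogues of B\"okstedt's two calculations for every such $G$.

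The first computational tool for the twisted theory was the spectral sequence of Adamyk, Gerhardt, Hess, Klang, and Kong \cite{AGHKK}, which converges to the $E$-homology of $\THH_G(R)$. It has two hypotheses: the generator $g$ of $G$ must act trivially on $E$, and $\m E_\star(R)$ must be flat over $\m E_\star$. Van Niel's multiplicative refinement \cite{VN} keeps both. Neither is needed if one uses derived Hochschild (Shukla) homology and twists by the action of $g$ on $R$ alone.

\begin{thm}\label{A}
Let $R$ be a $G$-ring spectrum and $E$ a commutative $G$-ring spectrum. Let $\gamma$ be the automorphism of $\m E_\star(R)$ induced by $g\colon R\to R$. There is a strongly convergent spectral sequence
\[
E^2_{q,\star}=\m{\SH}^{\m E_\star}_q\big(\m E_\star(R);{}^\gamma\m E_\star(R)\big)\Longrightarrow \m E_{q+\star}(\THH_G(R)).
\]
Under the two hypotheses above, it agrees from $E^2$ on with the spectral sequence of \cite{AGHKK}.
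\end{thm}

Theorem \ref{A} follows from a standard resolution argument. Most of our work goes into the computations, which use a different method. In \cite{AGHKK}, Thom spectrum models are used to describe $\THH_{C_2}$ of $H\m\F_2$ and $H\m\Z_{(2)}$. More recently Chan, Gotliboym, Klang, and Wisdom \cite{CGKW} considered $H\m\F_p$ for $G=C_p$ and $p$ odd. We know of no earlier calculation for groups of composite order, or for $H\m\Z$ and $G\neq C_2$.

For a prime $p$ and $j\geq1$, put
\[
W_{p,j}=\bigoplus_{1\le r\le j,\ p\nmid r}\Z/p^{1+\lfloor\log_p(j/r)\rfloor}.
\]
This is the additive group of big Witt vectors of length $j$ over $\F_p$. Let $W'_{p,j}$ be the subgroup of index $p$ obtained by multiplying the summand $r=j/p^{v_p(j)}$ by $p$. We write $W[d]$ for the kernel of $d$ on $W$.

\begin{thm}\label{B}
Let $m\mid n$. Then $\m\pi_0\THH_{C_n}(H\m\Z)=\m\Z$, and for $j\ge1$
\begin{align*}
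\pi^{C_m}_{2j}\THH_{C_n}(H\m\Z)&\cong\bigoplus_{p^a\mid m}W_{p,j}[m/p^{a-1}],\\
\pi^{C_m}_{2j-1}\THH_{C_n}(H\m\Z)&\cong\Z/j\oplus\bigoplus_{p^a\mid m}W'_{p,j}\big/(m/p^{a-1})W_{p,j},
\end{align*}
where the sums run over the prime powers $p^a>1$ dividing $m$. The Weyl actions are trivial, and restrictions and transfers respect the summands. In even degrees, transfers are the inclusions and restrictions multiply by the index. In odd degrees, restrictions are the projections and transfers multiply by the index. (Restriction to $C_m$ kills the summands with $p^a\nmid m$.)
\end{thm}

\begin{thm}\label{C}
Let $R$ be an associative $\F_p$-algebra. There is an isomorphism of graded Mackey functors
\[
\m\pi_*\THH_{C_n}(H\m R)\cong\THH_*(R)\otimes_{\F_p}\m V_*,
\]
where $\m V_*$ is independent of $R$ and is given explicitly in \eqref{V}. We have $\m V_0=\m\F_p$. For $d\geq1$, the group $\m V_d(C_n/C_m)$ is zero if $p\nmid m$, and otherwise has dimension
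\[
\min(d-1,\,2p-3)+(v_p(m)-1)\min(d-1,\,2p-2).
\]
\end{thm}

It is shown in \cite{AGHKK} that $\THH_{C_2}(H\m\F_2)$ is a wedge of suspensions of $H\m\F_2$ by representations. We find the corresponding formula at every prime, and determine exactly when an answer of that shape is possible. Let $\rho$ be the real regular representation of $C_p$, and let $b$ generate $\pi_2\Phi^{C_p}H\m\F_p$.

\begin{thm}\label{D}
\textup{(1)} Let $C=(\wt EC_p\wedge H\m\F_p)/b^{p-2}$, which is zero if $p=2$. As $H\m\F_p$-modules,
\[
\THH_{C_p}(H\m\F_p)\simeq\bigvee_{0\le i<p,\ j\ge0}\Sigma^{2i+2j\rho}H\m\F_p\ \vee\ \bigvee_{j\ge1}(\Sigma^{2j+1}C)^{\vee j}.
\]
\textup{(2)} The module $\THH_{C_n}(H\m\F_p)$ is a wedge of $RO(C_n)$-graded suspensions of $H\m\F_p$ if and only if either $p\nmid n$, or $p=2$ and $4\nmid n$.
\end{thm}

For $n=p=2$ this recovers the formula of \cite{AGHKK}. For $n=p$ odd, our groups agree with those stated in \cite[Theorem A]{CGKW} through degree $2p-2$, but are smaller from degree $2p-1$ on. Remark \ref{discrepancy} explains the discrepancy.

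The computations begin with a splitting theorem, valid for every ring, which reduces all cyclic groups to one spectrum with circle action for each prime. We analyze that spectrum using the equivalence $\tau_{\geq0}\Z^{tC_p}\simeq\THH(\F_p)$ of Nikolaus and Scholze \cite{NS} and the weight decomposition of $\THH(\THH(\F_p))$. The latter was used by Bay{\i}nd{\i}r and Moulinos \cite{BM} to compute $K_*(\THH(\F_p))$, where big Witt vectors also appear. We do not determine products in the homotopy Mackey functors, nor fixed points for subgroups of the circle not contained in $C_n$.

\subsection{Organization}
Section \ref{s2} collects background, and Section \ref{s3} constructs the spectral sequence. The splitting theorem is proved in Section \ref{s4}. Section \ref{s5} treats the integers, and Section \ref{s6} treats $\F_p$-algebras.

\subsection{Notation and conventions}
Throughout, $G=C_n$ is a subgroup of the circle $\T$, and $g=e^{2\pi i/n}$. We work in the symmetric monoidal $\infty$-category of genuine $G$-spectra, and we always regard $\THH_G(R)$ as a $G$-spectrum. A ``spectrum with action'' is meant in the Borel sense. Nonequivariantly we identify a ring with its Eilenberg--MacLane spectrum. Integer and $RO(G)$-gradings are denoted $*$ and $\star$. Once $p$ is fixed, $k=\F_p$, and $\doteq$ means equality up to a unit of $k$.

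\section{Twisted topological Hochschild homology and circle actions}\label{s2}

\subsection{Twisted THH}
As a $G$-spectrum, $\THH_G(R)$ is the cyclic bar construction $\THH(R;{}^gR)$ formed in $G$-spectra, where ${}^gR$ is $R$ with its left action precomposed with $g$ \cite[\S4.2]{AGHKK}. The following was observed for $H\m\F_2$ and $H\m\Z_{(2)}$ in \cite[\S5.2]{AGHKK}.

\begin{lem}\label{untwist}
For every ring $R$, we have $\THH_G(H\m R)\simeq\THH(H\m R)$.
\end{lem}

\begin{proof}
On connective $G$-spectra, $\m\pi_0$ is a symmetric monoidal localization. So the space of ring endomorphisms of $H\m R$ is the set of endomorphisms of the Green functor $\m R$. Since $g$ acts as the identity on $\m R$, the bimodules ${}^gH\m R$ and $H\m R$ are equivalent.
\end{proof}

The right side is also the underlying $G$-spectrum of the theory $\mathrm{ETHH}$ studied in \cite{CGKW}.

\subsection{Circle actions}
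Let $Y$ be a $\Z$-module with $\T$-action, and let $s\in\pi_{-2}\Z^{h\T}$ be the Euler class. Then $Y\wedge(\T/C_d)_+$ is the fiber of $ds\colon Y\to\Sigma^2Y$, and there are natural cofiber sequences
\begin{gather}
\Sigma^{-2}Y^{h\T}\xrightarrow{\ s\ }Y^{h\T}\to Y,\qquad
Y_{hC_d}\to Y_{h\T}\xrightarrow{\ ds\ }\Sigma^2Y_{h\T},\label{gysin}\\
\Sigma Y_{h\T}\to Y^{h\T}\to Y^{t\T}=Y^{h\T}[s^{-1}].\label{norm}
\end{gather}
Let $\partial\colon\pi_iY\to\pi_{i+1}Y^{h\T}$ be the boundary map of the first sequence, and let $\delta\colon\pi_iY\to\pi_{i+1}Y$ be its composite with the forgetful map. Up to sign, $\delta$ is the action of the fundamental class of $\T$. It is therefore a derivation when $Y$ is an algebra.

\subsection{Classical calculations}
We use three known results.

\begin{enumerate}
\item[(I)] (\cite{Bo}; see also \cite[\S5]{AR}.) We have $\THH_*(k)=k[\mu]$ with $|\mu|=2$. In positive degrees, $\THH_*(\Z)$ is $\Z/r$ in degree $2r-1$ and zero in even degrees. Moreover $\pi_*(k\wedge_\Z\THH(\Z))=k[\mu_1,\lambda]/(\lambda^2)$, where $\lambda$ comes from a generator of $\THH_{2p-1}(\Z)$ and $\mu_1$ maps to $\mu^p\in\THH_{2p}(k)$.

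\item[(II)] (\cite[\S IV.4]{NS}.) Let $A=A_p=\tau_{\ge0}\Z^{tC_p}$, a commutative $\Z$-algebra with an action of $\T/C_p\cong\T$. As a commutative ring spectrum with $\T$-action, $A\simeq\THH(k)$. We have
\[
\pi_*A=k[b],\qquad \Lambda:=\pi_*A^{h\T}=\Z_p[b,s]/(bs-p),\qquad |b|=2.
\]

\item[(III)] (See \cite{BM}.) The free associative algebra $\bS[S^2]=\bigvee_{r\geq0}S^{2r}$ satisfies
$\THH(\bS[S^2])\simeq\bS\vee\bigvee_{r\ge1}\T_+\wedge_{C_r}(S^2)^{\wedge r}$ as a spectrum with $\T$-action.
\end{enumerate}

\section{The equivariant B\"okstedt spectral sequence}\label{s3}

Fix a commutative $G$-ring spectrum $E$. All box products in this section are over $\m E_\star$. A \emph{cell} is an $E$-module $E\wedge G/K_+\wedge S^\alpha$ with $\alpha\in RO(G)$. By \cite{LM}, the functor $\m\pi_\star$ is lax symmetric monoidal. Moreover, if $X$ is a wedge of cells, then $\m\pi_\star X$ is flat and $\m\pi_\star X\Box\m\pi_\star Y\cong\m\pi_\star(X\wedge_EY)$ for every $E$-module $Y$. The next definition is a graded, relative form of the Shukla homology of Green functors considered in \cite{BGHL}.

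\begin{defn}
Let $\m B$ be an $\m E_\star$-algebra and $\m N$ a $\m B$-bimodule in $\m E_\star$-modules. Choose a weak equivalence $\m B_\bullet\to\m B$ from a simplicial algebra that is levelwise flat over $\m E_\star$. Then $\m{\SH}^{\m E_\star}_*(\m B;\m N)$ is the homology of the diagonal cyclic bar construction $[q]\mapsto\m N\Box\m B_q^{\Box q}$.
\end{defn}

The cotriple resolution by free algebras is one choice. Applying it levelwise to any other choice and taking the diagonal connects the two by weak equivalences. Box powers preserve weak equivalences between levelwise flat objects, so the choice does not matter. If $\m B$ is flat, the constant resolution gives ordinary Hochschild homology.

\begin{lem}\label{resolve}
Every associative $E$-algebra $B$ admits an augmented simplicial $E$-algebra $B_\bullet\to B$ such that each $B_q$ is a wedge of cells as an $E$-module, and $\m\pi_\star B_\bullet\to\m\pi_\star B$ is a weak equivalence.
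\end{lem}

\begin{proof}
This is the usual construction of a free hypercovering; compare \cite{DKS} and \cite[\S7.2.1]{HA}. Suppose $B_\bullet$ has been built below degree $q$, with latching and matching objects $L_q$ and $M_q$ in algebras over $B$. Choose a $\m\pi_\star$-surjection $X_q\to M_q$ from a wedge of cells, and let $B_q$ be the coproduct of $L_q$ with the free algebra on $X_q$. Then $B_q$ is free on $\bigvee_{[q]\twoheadrightarrow[i]}X_i$, so its underlying module is a wedge of cells.

Put $Z_{-1}=B$ and $Z_q=\mathrm{fib}(B_q\to M_q)$. Let $N_q$ be the summand of the module $B_q$ whose homotopy is the normalized chains in degree $q$. There are fiber sequences $Z_q\to N_q\to Z_{q-1}$ in which the second map is a pullback of $B_q\to M_q$, and hence is $\m\pi_\star$-surjective. The resulting short exact sequences splice to the augmented normalized complex of $\m\pi_\star B_\bullet$, which is therefore exact.
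\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Put $B=E\wedge R$ and $N=E\wedge{}^gR$. The map $E\wedge g$ is a map of $E$-algebras, however $g$ acts on $E$. So $N$ is a $B$-bimodule in $E$-modules, with $\m\pi_\star N={}^\gamma\m E_\star(R)$, and
\[
E\wedge\THH_G(R)\simeq\big|[q]\mapsto N\wedge_EB^{\wedge_Eq}\big|.
\]
Choose $B_\bullet$ as in Lemma \ref{resolve}. Its skeletal spectral sequence shows that $|B_\bullet|\simeq B$. Since $\Delta^{op}$ is sifted, we may replace $B$ by $B_q$ in simplicial degree $q$ without changing the realization. The new simplicial object has homotopy $[q]\mapsto\m\pi_\star N\Box(\m\pi_\star B_q)^{\Box q}$, so its skeletal spectral sequence has the stated $E^2$-term. Convergence is strong because the filtration is exhaustive and begins in degree zero.

The augmentation maps this spectral sequence to the skeletal spectral sequence of the original cyclic bar construction, which is the one used in \cite{AGHKK}. When $\m E_\star(R)$ is flat, this map is an isomorphism on $E^2$.
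\end{proof}

\section{A splitting for constant Green functors}\label{s4}

Write $H=H\m\Z$. For $N\le G$, let $H_N$ be the inflation to $G$ of the $G/N$-spectrum $H^N\simeq H\m\Z$. The counits give maps of commutative rings $H_G\to H_N\to H_e=H$. We regard ordinary spectra as $G$-spectra by inflation, so that $H_G=\Z$.

For a $\Z$-module spectrum $X$, put $\m X=H\wedge_\Z X$. Fixed points commute with colimits, so every restriction map $\m X^K\to X$ is an equivalence. Thus $\m X$ has constant homotopy Mackey functors. In particular $H\wedge_\Z R\simeq H\m R$ for a ring $R$.

\begin{lem}\label{geo}
Let $L\le G$ be nontrivial.
\begin{enumerate}
\item If $|L|$ is not a prime power, then $\Phi^LH=0$.
\item If $L$ is a $p$-group and $L\not\le N$, then $\Phi^LH_N\to\Phi^LH$ is an equivalence.
\item If $L$ is a $p$-group, then $\Phi^LH\simeq A_p$ as a commutative $\Z$-algebra with $G/L$-action, where $G/L$ acts on $A_p$ as a subgroup of $\T/L\cong\T$.
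\end{enumerate}
\end{lem}

\begin{proof}
The ring $\pi_0\Phi^LH$ is $\Z$ modulo the indices of the proper subgroups of $L$. This gives (1).

For (2), restrict to $L$, so that we may assume $N<L=G$. The group $L$ has a unique maximal subgroup $L'$, and $N\le L'$. Hence the space $\wt E\mathcal P$ for the family of proper subgroups of $L$ is inflated from the corresponding space for $L/N$. The projection formula then gives $\Phi^LH\simeq\Phi^{L/N}(H^N)\simeq\Phi^LH_N$.

For (3), taking $N=L'$ in (2) reduces us to $L=C_p$. By the Tate square, the cofiber of $\Phi^{C_p}H\to\Z^{tC_p}$ is the cofiber of $\Z\to\Z^{hC_p}$, which lies in negative degrees. As $\Phi^{C_p}H$ is connective, it is the connective cover. The residual action on $\Z^{tC_p}$ is restricted from $\T/C_p$.
\end{proof}

\begin{defn}
Put $P_0=A_p\wedge_\Z\THH(\Z)$ and $P=\THH(A_p)$, and let $Q_p$ be the cofiber of the natural ring map $P_0\to P$. The circle acts on these spectra \emph{through its action on $A_p$ only}. For a ring $R$, put $Q_p(R)=Q_p\wedge_{\THH(\Z)}\THH(R)$, with trivial action on $\THH(\Z)$ and $\THH(R)$.
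\end{defn}

Recall that $\Phi^L$ identifies the $G$-spectra whose geometric fixed points vanish at all subgroups other than $L$ with spectra with $G/L$-action. Write $Y[L]$ for the $G$-spectrum corresponding to $Y$. Then $Y[L]^K$ is $Y_{hK/L}$ if $L\le K$, and is zero otherwise. Its Mackey transfers are the projections between homotopy orbits, and its restrictions are the covering transfers.

\begin{thm}\label{split}
For every associative ring $R$ there is a cofiber sequence of $G$-spectra
\[
\m{\THH(R)}\longrightarrow\THH_G(H\m R)\longrightarrow\bigvee_{p^a\mid n,\ a\geq1}Q_p(R)[C_{p^a}].
\]
It induces split short exact sequences of integer-graded homotopy Mackey functors, and for $m\mid n$
\[
\THH_G(H\m R)^{C_m}\simeq\THH(R)\vee\bigvee_{p^a\mid m,\ a\geq1}Q_p(R)_{hC_{m/p^a}}.
\]
\end{thm}

\begin{proof}
By Lemma \ref{untwist} we may ignore the twist. First let $R=\Z$. Put $F_N=H\wedge_{H_N}\THH(H_N)$, so that there are ring maps
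\[
\m{\THH(\Z)}=F_G\to F_N\to F_e=\THH(H).
\]
Let $U_N$ be the cofiber of $F_G\to F_N$, and let $U=U_e$. Geometric fixed points are symmetric monoidal and preserve colimits. So by Lemma \ref{geo}, $\Phi^LU$ is $Q_p$ when $L$ is a nontrivial $p$-group, and is zero for all other $L$.

If $L\le N$, then $\Phi^LH_G\to\Phi^LH_N$ is an equivalence, so $\Phi^LU_N=0$. If $L\not\le N$, then $\Phi^LU_N\to\Phi^LU$ is an equivalence by parts (1) and (2) of the lemma. Let $\mathcal F_N$ be the family of subgroups of $N$. We have shown that the composite $U_N\to U\to\wt E\mathcal F_N\wedge U$ is an equivalence. Hence, as $F_G$-modules,
\[
U\simeq(E\mathcal F_{N+}\wedge U)\vee(\wt E\mathcal F_N\wedge U).
\]
Apply these splittings successively for all $N$. A subgroup is determined by the set of subgroups containing it, so each resulting summand has nonzero geometric fixed points for at most one $L$. Thus $U\simeq\bigvee_L(\Phi^LU)[L]$ as $F_G$-modules, which gives the cofiber sequence for $\Z$.

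The functor $\THH$ is symmetric monoidal, preserves geometric realizations, and commutes with inflation. Therefore $\THH(H\m R)\simeq\THH(H)\wedge_{\THH(\Z)}\THH(R)$, and the cofiber sequence for $R$ follows by base change.

Finally, the composite $\m{\THH(R)}^K\to\THH(H\m R)^K\to\THH(R)$ with restriction to the trivial group is an equivalence. This splits the fixed points. The kernels of restriction to the trivial group form a sub-Mackey functor, which splits the homotopy Mackey functors.
\end{proof}

\section{Twisted topological Hochschild homology of the integers}\label{s5}

Fix $p$ and write $Q=Q_p$. By Theorem \ref{split} and \eqref{gysin}, we need $\pi_*Q_{h\T}$ together with the action of $s$.

\subsection{The map $P_0\to P$}
Every $\Z$-module spectrum is a wedge of Eilenberg--MacLane spectra. So (I) gives an equivariant splitting of $A$-modules
\begin{equation}\label{P0}
P_0\simeq A\vee\bigvee_{r\ge1}\Sigma^{2r-1}A/r.
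\end{equation}
In particular $\pi_*P_0$ is free over $k[b]$. The class $\lambda$ is the bottom class of the summand $r=p$. Let $\psi$ be the generator of $\pi_{2p}$ of this summand that reduces to $\mu_1$ modulo $b$. By (I),
\[
\pi_*P_0=k[b,\psi,\lambda]/(\lambda^2).
\]

\begin{lem}\label{Plem}
There is an equivariant splitting of $A$-modules
\begin{equation}\label{P}
P\simeq A\vee\bigvee_{r\ge1}\Sigma^{2r}A\wedge(\T/C_r)_+ .
\end{equation}
There is a class $\nu\in\pi_2P$, mapping to $\mu$ under $\THH(A)\to\THH(k)$, such that $\nu^r$ is the bottom class of the $r$th summand. The module $\pi_*P$ is free over $k[b,\nu]$ on $1$ and $\epsilon=\delta\nu$.
\end{lem}

\begin{proof}
By (II), $P$ is the tensor of the commutative ring spectrum $k$ with a $2$-torus, and $\T$ rotates one factor. Interchanging the factors identifies $P$ with $\THH(X)$ equipped with its usual circle action, where $X$ is the $k$-algebra $\THH(k)$. The unit $A\to P$ becomes $\THH$ of the unit $k\to X$. Let $\nu$ be the image of $\mu$ under $X\to\THH(X)$. This map is a section of $\THH(A)\to\THH(k)$.

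By (I), $X\simeq k\wedge\bS[S^2]$ as an associative $k$-algebra. Hence $P\simeq A\wedge\THH(\bS[S^2])$ as $A$-modules with $\T$-action. The action of $C_r$ on $(S^2)^{\wedge r}$ preserves orientation, so it becomes trivial after smashing with $\Z$. Now (III) gives \eqref{P} and the description of the bottom classes.

By \eqref{P}, $\pi_*P$ is free over $k[b]$, and $\delta\nu$ generates $\pi_3P$. The reduction $P/b=P\wedge_Ak$ is the Hochschild homology of $X$ over $k$. By the K\"unneth spectral sequence its homotopy is free over $k[\nu]$ on classes of degrees $0$ and $3$. The last assertion follows.
\end{proof}

\begin{lem}\label{inj}
The map $\pi_*P_0\to\pi_*P$ is injective. The image of $\psi$ is a monic polynomial of degree $p$ in $\nu$ over $k[b]$, and
\begin{equation}\label{deriv}
\frac{\partial\psi}{\partial\nu}\,\epsilon\doteq b\lambda\neq0.
\end{equation}
\end{lem}

\begin{proof}
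The map $P\to\THH(k)$ sends $b$, $\nu$, $\psi$ to $0$, $\mu$, $\mu^p$. Thus $\psi$ is monic of degree $p$.

Take $G=C_p$. The map $\THH(\Z)\to\THH(H)$ from the inflation is an underlying equivalence. By naturality of $\Phi^{C_p}\to(-)^{tC_p}$, the canonical map $\THH(\Z)\to\THH(\Z)^{tC_p}$ for the trivial action factors through $P$. This map is nonzero on $\lambda$, because $\lambda$ generates a wedge summand $\Sigma^{2p-1}\Z/p$ and $\hat H^0(C_p;\Z/p)=\Z/p$. So $\lambda\ne0$ in $\pi_*P$. Injectivity now follows from Lemma \ref{Plem}.

In $\pi_*(A/p)^{h\T}=\Lambda/p$, the class $b$ is killed by $s$, so it lies in the image of $\partial$. Therefore $\delta\psi\doteq b\lambda$. Since $\delta$ is a derivation and $\delta b=0$, we obtain \eqref{deriv}.
\end{proof}

Consequently $\pi_*Q=\pi_*P/\pi_*P_0$. In particular, for $j\geq 1$,
\begin{equation}\label{dims}
\pi_{\ev}Q=k[b,\nu]/k[b,\psi],\qquad \dim\pi_{2j}Q=j-\lfloor j/p\rfloor,\qquad\dim\pi_{2j-1}Q=j-1-\lfloor j/p\rfloor.
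\end{equation}
The first quotient is one of $k[b,\psi]$-modules, and it is free on $\nu,\dots,\nu^{p-1}$.

\subsection{Homotopy orbits}

\begin{prop}\label{tate}
$Q^{t\T}=0$.
\end{prop}

\begin{proof}
The spectrum $Q$ is connective and its homotopy groups are finite $p$-groups. So $Q_{h\T}$, $Q^{h\T}$, and $Q^{t\T}$ are $p$-complete. Since $p=bs$ and $s$ is invertible on $Q^{t\T}$, it suffices to show that the ring map
\[
f\colon\pi_*(P_0/b)^{t\T}\to\pi_*(P/b)^{t\T}
\]
is an isomorphism. We compare Tate spectral sequences.

The action on $P_0/b=k\wedge_\Z\THH(\Z)$ is trivial, so for the source $E^\infty=k[s^{\pm1},\psi]\{1,\lambda\}$. For the target, $d^2\nu\doteq s\epsilon$, which leaves $E^3=k[s^{\pm1},\nu^p]\{1,\nu^{p-1}\epsilon\}$. There are no further differentials, because modulo $b$ each summand of \eqref{P} has homotopy in at most two adjacent degrees. Both spectral sequences therefore converge strongly, with complete filtrations. As $\psi\mapsto\nu^p$, the map $f$ is an isomorphism in even degrees. On each side the odd part is free of rank one over the even part. It remains to show that the image of $f$ contains a class detected by $\nu^{p-1}\epsilon$.

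Let $Z$ be the summand $r=p$ of \eqref{P}. Then $\pi_*Z^{t\T}=\Sigma^{2p+1}k[s^{\pm1}]$ lies in odd degrees, and $b=p/s$ acts on it by zero. So the $b$-Bockstein maps the even part of $\pi_*(Z/b)^{t\T}$ onto its odd part. That odd part contains a class detected by $\nu^{p-1}\epsilon$. Since $f$ commutes with the $b$-Bockstein and is onto in even degrees, this class is in its image.
\end{proof}

Put $M_j=\pi_{2j}Q_{h\T}$. By Proposition \ref{tate} and \eqref{norm}, also $M_j=\pi_{2j+1}Q^{h\T}$. These groups vanish for $j\le0$.

\begin{prop}\label{even}
The homotopy of $Q_{h\T}$ is concentrated in even degrees. For $j\geq1$ the group $M_j$ has order $p^j$, the map $b\colon M_{j-1}\to M_j$ is injective, and $\partial$ identifies $\pi_{2j}Q$ with $M_j[s]=M_j[p]$.
\end{prop}

\begin{proof}
The spectrum $Q$ is the cofiber of $P_0/A\to P/A$. The wedges \eqref{P0} and \eqref{P} are also products, so on the homotopy groups of homotopy fixed points this map has the form
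\[
h\colon\prod_{r\geq1}\Sigma^{2r-1}\Lambda/(r)\longrightarrow\prod_{r\geq1}\Sigma^{2r+1}\Lambda/(rs).
\]
Both sides lie in odd degrees. By \eqref{gysin}, the restriction of $h$ to the kernels of $s$ is $\pi_\ev(P_0/A)\to\pi_\ev(P/A)$, which is injective by Lemma \ref{inj}. By Proposition \ref{tate}, every element of $\ker h$ is killed by a power of $s$. Hence $h$ is injective. So $\pi_*Q^{h\T}$ is odd and $\pi_*Q_{h\T}$ is even.

We now have exact sequences
\[
0\to\pi_{2j}Q\xrightarrow{\ \partial\ }M_j\xrightarrow{\ s\ }M_{j-1}\to\pi_{2j-1}Q\to0,
\]
and \eqref{dims} gives $|M_j|=p|M_{j-1}|$. Multiplication by $b$ is injective on $\ker s=\pi_\ev Q$, and every element of $M_j$ is killed by a power of $s$. So $b$ is injective on all $M_j$. Finally, $p=bs$ gives $M_j[p]=M_j[s]$.
\end{proof}

\begin{thm}\label{witt}
There is an isomorphism $M_j\cong W_{p,j}$ carrying $bM_{j-1}$ onto $W'_{p,j}$.
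\end{thm}

\begin{proof}
For $v\geq0$ let $c_v=\dim(M_j[p]\cap p^vM_j)$. This is the number of cyclic summands of $M_j$ of order greater than $p^v$, so $\sum_vc_v=j$.

The class $\partial(\nu^r)\in\pi_{2r+1}P^{h\T}$ lies in the factor indexed by $r$, which in this degree is $(\Lambda/(rs))_0=\Z_p/pr$. It is killed by $p$, so it is divisible by $r$. By naturality, $\partial(b^{j-r}\nu^r)\in M_j$ lies in $p^vM_j$ whenever $p^v\mid r$ and $r\leq j$.

Set $b=1$, so that $M_j[p]$ becomes the space of polynomials in $\nu$ of degree at most $j$, modulo those lying in $k[\psi]$. We claim that
\[
k[\nu^{p^v}]\cap k[\psi]=k[\psi^{p^v}].
\]
Indeed, suppose $v\geq1$ and $u(\psi)\in k[\nu^{p^v}]$. Then $u'(\psi)\psi'=0$, and $\psi'\ne0$ by \eqref{deriv}. So $u=u_1^p$ with $u_1(\psi)\in k[\nu^{p^{v-1}}]$, and the claim follows by induction. Counting polynomials of degree at most $j$ gives
\[
c_v\ \ge\ \lfloor j/p^v\rfloor-\lfloor j/p^{v+1}\rfloor.
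\]
The right sides also sum to $j$, so equality holds for every $v$. The right side is the number of $r$ prime to $p$ with $rp^v\le j$. Hence $M_j\cong W_{p,j}$.

The subgroup $bM_{j-1}$ is the kernel of a surjection $\chi\colon M_j\to\Z/p$. Among the generators of a cyclic decomposition of $M_j$, choose one of least order on which $\chi$ is nonzero. Subtracting multiples of it from the others gives a decomposition in which $\chi$ is nonzero on just one summand. So $bM_{j-1}$ is obtained by multiplying that summand by $p$. Since $bM_{j-1}\cong W_{p,j-1}$, where $W_{p,0}=0$, the summand has order $p^{v_p(j)+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By \eqref{gysin} and Proposition \ref{even},
\[
\pi_{2j}Q_{hC_d}=M_j[ds]=M_j[pd],\qquad
\pi_{2j-1}Q_{hC_d}=M_{j-1}/dsM_j\cong bM_{j-1}/pdM_j.
\]
Taking $d=m/p^a$, Theorems \ref{split} and \ref{witt} give the groups. The Weyl actions extend to actions of a circle, so they are trivial on homotopy.

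Let $d\mid d'$. The projection $Q_{hC_d}\to Q_{hC_{d'}}$ commutes with the projections to $Q_{h\T}$, so in even degrees Mackey transfers are the inclusions. The boundary maps $\Sigma Q_{h\T}\to Q_{hC_d}$ in \eqref{gysin} are circle transfers. By transitivity of transfers, Mackey restrictions in odd degrees are the projections. In a $\m\Z$-module, restriction followed by transfer is multiplication by the index. Since the maps just identified are injective and surjective respectively, this determines the remaining maps.
\end{proof}

\section{Twisted topological Hochschild homology of $\F_p$-algebras}\label{s6}

\subsection{An even lift}
We pass from $\Z$ to $k$ through THH relative to $\bS[z]=\Sigma^\infty_+\mathbb N$, a device taken from \cite[\S11]{BMS}. Map $z$ to $p$, and let
\[
\wt T=\big(\THH(\Z)\wedge_{\THH(\bS[z])}\bS[z]\big)_{(p)}.
\]
Base change along $z\mapsto0$ gives an equivalence of $\THH(\Z)$-algebras $\wt T\wedge_\Z k\simeq\THH(k)$. Also, $\wt T\wedge_{\THH(\Z)}\Z$ is the $p$-localized derived Hochschild homology of $\Z[z]/(z-p)$ over $\Z[z]$, whose homotopy is a divided power algebra on a class of degree $2$. So $\wt T$ is a cell $\THH(\Z)_{(p)}$-module with one cell in each even degree $\geq0$. In particular it has finite type, and (I) gives $\pi_*\wt T=\Z_{(p)}[\mu]$.

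Put $\wt Q=Q\wedge_{\THH(\Z)}\wt T$, with trivial action on $\wt T$. Then $Q_p(k)\simeq\wt Q/p$.

\begin{lem}\label{Qt}
The module $\pi_\ev\wt Q$ is free over $k[b,\mu]$ on generators of degrees $2,4,\dots,2p-2$. The module $\pi_\od\wt Q$ is free over $k[b,\mu]/(b^{p-2})$ with one generator in each odd degree $\ge3$. In particular it vanishes if $p=2$.
\end{lem}

\begin{proof}
We have $\wt Q=Q\wedge_{P_0}(A\wedge_\Z\wt T)$ and $\pi_*(A\wedge_\Z\wt T)=k[b,\mu]$. If $p=2$, then $\lambda=\epsilon$, because $\lambda$ is nonzero of degree $3$. So $\pi_*Q$ is free over $\pi_*P_0$ on $\nu$, and we are done.

Let $p$ be odd. A generator of $\mathrm{Aut}(C_p)$ induces an automorphism $\theta$ of the commutative $\Z$-algebra $A$, ignoring the circle action, with $\theta b=\omega b$ for a generator $\omega$ of $k^\times$. It acts on $P_0\to P$ by maps of $\THH(\Z)$-algebras. It fixes $\lambda$, and it fixes $\psi$ because $\pi_1(A/p)\cong\pi_0A$. It acts trivially on $\pi_2P/kb\cong\THH_2(k)$, so it fixes some $x\in\nu+kb$. Invariance of $\psi$ forces $\psi=x^p+cb^{p-1}x$ for some $c\in k$. Then \eqref{deriv} gives
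\begin{equation}\label{lambda}
\lambda\doteq b^{p-2}\epsilon,
\end{equation}
and hence $\theta\epsilon=\omega\epsilon$. We obtain a $\theta$-equivariant exact sequence of $\pi_*P_0$-modules
\[
0\to\pi_*P_0\{x,\dots,x^{p-1}\}\to\pi_*Q\to\big(\pi_*P_0/(b^{p-2},\lambda)\big)\{\epsilon,x\epsilon,\dots,x^{p-1}\epsilon\}\to0.
\]

Consider the spectral sequence $\mathrm{Tor}^{\pi_*P_0}(\pi_*Q,k[b,\mu])\Rightarrow\pi_*\wt Q$. Resolve the right-hand module by the Koszul complex on $b^{p-2}$ tensored with the periodic resolution for $\lambda$. The two ends of the sequence contribute
\[
k[b,\mu]\{x,\dots,x^{p-1}\}\qquad\text{and}\qquad k[b,\mu]/(b^{p-2})\{x^i\epsilon\gamma_l:0\le i<p,\ l\ge0\},
\]
where $\gamma_l$ has filtration $l$ and total degree $2pl$, and is fixed by $\theta$. The first module is even, lies in filtration zero, and has no $b$-torsion. The second is odd and is $b$-power torsion. So the connecting map in Tor and all differentials vanish. This proves the claim about $\pi_\ev\wt Q$, and identifies the second module with an associated graded of $\pi_\od\wt Q$.

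The eigenvalues of $\theta$ on $\pi_\od\wt Q$ are thus $\omega,\dots,\omega^{p-2}$. Lift each $x^i\epsilon\gamma_l$ to the generalized $\omega$-eigenspace. Since $1$ is not an eigenvalue, the lifts are killed by $b^{p-2}$. They form a basis over $k[b,\mu]/(b^{p-2})$, because they do so in the associated graded.
\end{proof}

\subsection{The circle action}
Define a pointed $\T$-space $Y$ by
\[
Y=\begin{cases}
S^2\vee\bigvee_{j\ge1}\Sigma^{2j+1}\T_+&p=2,\\[2pt]
\bigvee_{j\ge p-1}\Sigma^{2j}S(\mathbb C^2)_+\vee\bigvee_{d\ge2}(\Sigma^d\T_+)^{\vee a_d}&p\text{ odd}.
\end{cases}
\]
Here $\T$ acts trivially on $S^2$ and by scalars on the unit sphere $S(\mathbb C^2)$. The multiplicities are $a_{2p-2}=p-2$, $a_{2j}=p-3$ for $j\ge p$, and $a_d=\min(\lfloor d/2\rfloor,p-1)$ otherwise. For every $p$ and $d\geq1$,
\begin{equation}\label{Ydims}
\dim\wt H_d(Y_{h\T};k)=\min(\lfloor d/2\rfloor,p-1),\qquad\dim\wt H_d(Y;k)=\min(d-1,2p-3).
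\end{equation}

\begin{prop}\label{Yprop}
As $\THH(k)$-modules with $\T$-action, $Q_p(k)\simeq\THH(k)\wedge Y$.
\end{prop}

\begin{proof}
Let $\wt M=\pi_*\wt Q_{h\T}$. The cells of $\wt T$ filter $\wt Q_{h\T}$ with quotients $\Sigma^{2i}Q_{h\T}$ for $i\ge0$. By Proposition \ref{even}, $\wt M$ is even, $b$ is injective on $\wt M$, and $\wt M/b$ has dimension $j$ in degree $2j$. By \eqref{gysin},
\[
\wt M[p]=\wt M[s]=\pi_\ev\wt Q,\qquad \wt M/s=\Sigma^{-1}\pi_\od\wt Q.
\]
By Lemma \ref{Qt}, these are free over $k[\mu]$, with $\min(j,p-1)$ and $\min(j,p-2)$ generators in degree $2j$, respectively.

Every element of $\wt M$ is killed by a power of $s$, so injectivity can be tested on the kernel of $s$. Thus $\mu$ is injective on $\wt M$. Since $\mu$ is also injective on $\wt M/s$, the snake lemma gives $(\wt M/\mu)[s]=\wt M[s]/\mu$, which has no $b$-torsion. Hence $b$ is injective on $\wt M/\mu$, and it follows that $\mu$ is injective on $\wt M/b$. So $\wt M/b$ is free over $k[\mu]$, with one generator in each positive even degree. The exact sequence
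\[
0\to\Sigma^2\wt M/s\xrightarrow{\ b\ }\wt M/p\to\wt M/b\to0
\]
now shows that $D=\wt M/p$ is free over $k[\mu]$, with $\min(j,p-1)$ generators in degree $2j$.

The even and odd parts of $\pi_*Q_p(k)_{h\T}$ are $D$ and $\Sigma\wt M[p]$. We claim that, as $k[\mu,s]$-modules,
\begin{equation}\label{claim}
\pi_*Q_p(k)_{h\T}\cong k[\mu]\otimes\wt H_*(Y_{h\T};k).
\end{equation}
In odd degrees this is clear, since $s$ acts by zero on both sides.

Suppose $p=2$. Then $s$ is surjective on $D$. Choose $v_j\in D$ of degree $2j$ with $v_1\ne0$ and $sv_{j+1}=v_j$. The map $k[\mu]\{v_1,v_2,\dots\}\to D$ is injective on the kernel of $s$, hence injective, and hence bijective by counting dimensions. The $v_j$ account for the summand $S^2$ of $Y$.

Suppose $p$ is odd. By Lemma \ref{Qt}, $\wt M/(s,b)$ has dimension $j$ in degree $2j$, the same as $\wt M/b$. So $s\wt M\subset b\wt M$, and $s^2=0$ on $D$. The $k[\mu]$-modules $D$ and $D/sD=\wt M/s$ are free. Hence so are all the quotients in the filtration $0\subset sD\subset D[s]\subset D$, and $D$ is a sum of shifted copies of $k[\mu]$ and $k[\mu,s]/(s^2)$. Comparing ranks, $sD$ has one generator in degree $2j$ for each $j\ge p-1$. These account for the summands $\Sigma^{2j}S(\mathbb C^2)_+$, and \eqref{Ydims} accounts for the rest. This proves \eqref{claim}.

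By Koszul duality \cite{DG}, $(-)_{h\T}$ is a fully faithful functor from $k$-modules with $\T$-action to $k^{h\T}$-modules. Since $\pi_*k^{h\T}=k[s]$ has graded global dimension one, every $k[s]$-linear map of homotopy groups is realized by a module map. So the inclusion of $1\otimes\wt H_*(Y_{h\T};k)$ in \eqref{claim} comes from an equivariant map $k\wedge Y\to Q_p(k)$. Its $\THH(k)$-linear extension is an equivalence on homotopy orbits, and hence an equivalence by \eqref{gysin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
A prime $\ell\ne p$ acts on $\pi_*Q_\ell(R)$ both invertibly and by zero, so $Q_\ell(R)=0$. Proposition \ref{Yprop} and base change give $Q_p(R)\simeq\THH(R)\wedge Y$. Since $\THH(R)$ is a $k$-module, Theorem \ref{split} gives the asserted isomorphism with
\begin{equation}\label{V}
\m V_*(C_n/C_m)=k\oplus\bigoplus_{a=1}^{v_p(m)}\wt H_*(Y_{hC_{m/p^a}};k).
\end{equation}
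The first summand is the constant Mackey functor. On the others, transfers and restrictions are induced by projections and covering transfers.

For $a=v_p(m)$ the summand is $\wt H_*(Y;k)$. For smaller $a$, the map $(m/p^a)s$ in \eqref{gysin} is zero, so the summand in degree $d$ is $\wt H_d(Y_{h\T};k)\oplus\wt H_{d-1}(Y_{h\T};k)$. The dimensions now follow from \eqref{Ydims}.
\end{proof}

\begin{rem}\label{discrepancy}
Let $n=p$ be odd. The ring described in \cite[Theorem A]{CGKW} is free over $k[\mu]$ with $d-1$ generators in degree $d\geq1$, whereas we find $\min(d-1,2p-3)$. The first difference comes from \eqref{lambda}. The class $\lambda$ vanishes in $\THH_*(k)$, so $b^{p-2}\epsilon$ vanishes in $\THH_{2p-1}(\Phi^{C_p}H\m\F_p)$.

The calculation in \cite{CGKW} uses an equivalence of $k$-algebras $\Phi^{C_p}H\m\F_p\simeq k\wedge S^1_+\wedge\Omega S^3_+$. There is an obstruction to such an equivalence that is independent of our arguments. The right side is formal as an associative $k$-algebra, so inverting $b$ would make $k^{tC_p}$ formal. But the $p$-fold Massey power of a generator of $\hat H^1(C_p;k)$ is, up to sign, its Bockstein, which is nonzero \cite{Kr}.
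\end{rem}

\subsection{The equivariant homotopy type}

\begin{proof}[Proof of Theorem \ref{D}]
Write $Z=\THH(H\m k)$.

(1) Let $G=C_p$ and $\Phi=\Phi^{C_p}$. Then $\Phi Z=\wt P\wedge_\Z k$, where $\wt P=P\wedge_{\THH(\Z)}\wt T$. There is a cofiber sequence $A\wedge_\Z\wt T\to\wt P\to\wt Q$. Its boundary map on homotopy vanishes, because $\pi_\od\wt Q$ is $b$-power torsion and $k[b,\mu]$ is even and torsion free. By Lemma \ref{Qt}, $\pi_\ev\wt P$ is free over $k[b]$ on generators of degrees $2i+2j$, for $0\le i<p$ and $j\ge0$. Likewise $\pi_\od\wt P$ is free over $k[b]/(b^{p-2})$ with $j$ generators in degree $2j+1$. Nonequivariantly $A\wedge_\Z k\simeq A\vee\Sigma A$ as $A$-modules. So the two sides of the claimed equivalence have geometric fixed points whose homotopy groups have the same finite dimensions. It suffices to construct a map to $Z$ that is an underlying equivalence and is injective on $\pi_*\Phi$.

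Inflation gives $\mu\in\pi_2^{G}Z$. Since $H\m k$, and hence $Z$, has a strictly commutative model, there is also the norm $N(\mu)\in\pi^{G}_{2\rho}Z$ of the underlying class \cite{HHR}. It restricts to $\mu^p$. The classes $\mu^iN(\mu)^j$ therefore define an underlying equivalence
\[
f_1\colon\bigvee_{0\le i<p,\ j\ge0}\Sigma^{2i+2j\rho}H\m k\to Z.
\]
On the source, $\pi_*\Phi\to\pi_*(-)^{tC_p}$ is injective, because this holds on each summand. As $f_1$ is an equivalence on Tate constructions, $\pi_*\Phi f_1$ remains injective after composing with $\pi_*\Phi Z\to\pi_*Z^{tC_p}$. The class $b$ is invertible on $Z^{tC_p}$, so the image of $\pi_*\Phi f_1$ contains no nonzero $b$-power torsion.

The generators of $\pi_\od\wt P$ give $A$-module maps $\Sigma^{2j+1}A/b^{p-2}\to\wt P$. Applying $-\wedge_\Z k$ yields a map $\bigvee_j(\Sigma^{2j+1}\Phi C)^{\vee j}\to\Phi Z$ that is injective on homotopy, with $b$-power torsion image. The spectrum of module maps from $C$ to $F(EG_+,Z)$ vanishes, since $C$ is nonequivariantly contractible. So does the spectrum of module maps from $C$ to $\wt EG\wedge F(EG_+,Z)$, on which $b$ is invertible. By the Tate square, our map lifts to a map $f_2$ of $H\m k$-modules with target $Z$. Then $f_1\vee f_2$ has the required properties.

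(2) The spectrum $\Phi^LH\m k$ vanishes unless $L$ is a $p$-group. So equivalences of $H\m k$-modules are detected on the Sylow $p$-subgroup. If $p\nmid n$, the powers of $\mu$ are therefore a basis of $Z$. If $p=2$ and $n\equiv2\pmod4$, the classes from (1), inflated along $C_n\to C_2$, are a basis. If $p$ is odd and divides $n$, then $\pi_*\Phi^{C_p}Z$ has nonzero $b$-torsion by (1), so there is no basis.

It remains to exclude $p=2$ and $4\mid n$. By restriction we may take $G=C_4$. Let $L=C_2$, and consider the natural map $\kappa_X\colon\Phi^GX\to(\Phi^LX)^{tG/L}$. It is null for the cofiber $U=Q_2(k)[L]\vee Q_2(k)[G]$ in Theorem \ref{split}, since on each summand either its source or its target vanishes. The equivariant module map
\[
\Phi^LZ\to\Phi^LU=Q_2(k)\to\tau_{\le2}Q_2(k)=\Sigma^2k
\]
is onto on $\pi_2$. Suppose $Z$ were a wedge of modules $\Sigma^\alpha H\m k$. Then for some summand $X$ the composite $\Phi^LX\to\Sigma^2k$ would be the bottom Postnikov section. The resulting map
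\[
\Phi^GX\xrightarrow{\ \kappa_X\ }(\Phi^LX)^{tG/L}\to(\Sigma^2k)^{tG/L}
\]
would be a suspension of the unital ring map $\Phi^GH\m k\to k^{tC_2}$, and so would be nonzero. But it factors through $\kappa_U$, a contradiction.
\end{proof}

\end{document}
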